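# Pathwise identification of the singular drift of a semimartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how thin the drift of a semimartingale must be in order to be recoverable, without a model, from one path on a bounded interval. For a signal with volatility $\sigma$ and jumps of any activity index below 2, a threshold estimator recovers the part of the drift whose upper density with respect to $\sqrt{2r\log\log(1/r)}$ exceeds $2|\sigma|$. The constant 2 is optimal. In particular, the drift of a Brownian motion in any larger filtration is dominated by twice the corresponding Hausdorff measure, and Pitman's theorem is an extremal case. For a pure-jump signal of index $\alpha\in\,]1,2[$, the exact boundary is the gauge $r^{1/\alpha}(\log\log(1/r))^{1-1/\alpha}$. From discrete observations, we construct an estimator and a test which adapt to $\alpha$ and are consistent for Hölder drifts of dimension below $1/\alpha$. At dimension $1/\alpha$, no consistent procedure exists.

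## 1. Introduction

Semimartingale models for asset prices and other signals have three components: a continuous martingale, jumps and a drift. The first two leave a visible mark on the trajectory. Nonparametric procedures are available for separating them [17], for measuring the activity of the jumps [1], and for deciding whether a Brownian component is present and whether the jumps have finite variation [2, 9]. The drift is usually set aside, because Girsanov's theorem shows that a drift with a bounded density cannot be identified on a finite horizon. This argument says nothing about a *singular* drift, which moves only on a set of times of Lebesgue measure zero. Such drifts arise from reflection, singular control and inside information, and in a Brownian price model they produce an arbitrage of the strongest kind [12]. We ask whether they are a pathwise property.

Known results point in both directions. By the Cameron–Martin theorem, a given deterministic singular drift can be detected with certainty, but Davis and Monroe [10] showed that a detectable signal may cease to be so when its position is unknown. Émery and Perkins [11] studied the information carried by the sum of a Brownian motion and its local time. Pitman's theorem [19], in Jeulin's form [15], shows that a singular drift can appear when the filtration is enlarged, the paths being unchanged. On the statistical side, the closest work is that of Aït-Sahalia and Jacod [3]. They discuss identifiability outside the Itô class and test the Itô property, under technical assumptions, when the jumps have finite activity. The drift burst test [8] concerns exploding but absolutely continuous drifts. We are not aware of an earlier general criterion separating visible from invisible singular drifts.

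Here, we find the exact boundary. It depends on the two properties tested by Cont and Mancini [9]. The critical dimension is $1/2$ if there is a Brownian component, and $1/\alpha$ for a pure-jump process of index $\alpha>1$. We recover the drift below this boundary with a threshold estimator (Section 3). We then show that the Hausdorff gauge is optimal, as is the constant in the Brownian case (Section 4). Finally, we give an estimator and a test based on discrete observations which allow for jumps of infinite variation (Section 5). Proofs are collected in the Appendix.

## 2. Definitions and notation

On a filtered probability space satisfying the usual conditions, consider
$$X_t=x_0+A_t+\int_0^t\sigma_s\,dW_s+J_t+M_t,\qquad t\in[0,T],\tag{1}$$
where $W$ is a Brownian motion, $\sigma$ is adapted and cadlag, and
$$J_t=\int_0^t\!\!\int_{|x|>1}x\,\mu(dx,ds),\qquad M_t=\int_0^t\!\!\int_{|x|\le1}x\,[\mu(dx,ds)-\nu_s(dx)\,ds].$$
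Here $\mu$ is the jump measure of $X$ and $\nu_s(dx)\,ds$ is its compensator. The *drift* $A$ is an arbitrary continuous adapted process of finite variation with $A_0=0$. No independence between the components is assumed.

We write $Y=X-A$, $V(E)=\int_E|dA|$ and $V_t=V([0,t])$. The singular part of $A$ in the Lebesgue decomposition is $A^s$. The oscillation of a function $x$ on an interval $I$ is $\operatorname{osc}(x;I)=\sup_Ix-\inf_Ix$. Paths are extended by constants outside $[0,T]$. Fix $\alpha\in\,]1,2]$.

**Assumption A1.** For some $p\in\,]1,2[$, the process $\sup_{0<\varepsilon\le1}\varepsilon^p\nu_t(|x|>\varepsilon)$ is locally bounded. If $\alpha<2$, then, in addition, $p=\alpha$ and $\sigma\equiv0$.

Let $\mathcal S_\alpha$ be the class of all models (1), on all filtered spaces, which satisfy A1. The models of [9] with Blumenthal–Getoor index below 2 belong to $\mathcal S_2$. They belong to $\mathcal S_\alpha$ if $\sigma\equiv0$ and the index is at most $\alpha$.

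**Definition.** A process attached to each model of a class $\mathcal S$ is *pathwise on $\mathcal S$* if there is one Borel map $\Phi$ on the space of cadlag paths such that, in every model of $\mathcal S$, the process equals $\Phi(X)$ a.s.

Such a process depends neither on the filtration nor on the probability. By [16], if $H$ is adapted and cadlag, then $\int H_-\,dX$ is a fixed Borel function of $(H,X)$. Hence $[X]$ and $|\sigma|$ are pathwise.

For small $r>0$, put
$$\ell(r)=2\log\log(1/r),\qquad\phi(r)=r^{1/\alpha}\ell(r)^{1-1/\alpha}.\tag{2}$$
For $\alpha=2$, this is $\phi(r)=\sqrt{2r\log\log(1/r)}$, the exact gauge of the Brownian zero set [21]. Let $\mathcal H^\phi$ be the Hausdorff measure with gauge $\phi$. The concentration of the drift at $t$ is measured by the *upper density*
$$D_t=\limsup_{I\ni t,\ |I|\to0}\frac{V(I)}{\phi(|I|)},\tag{3}$$
where $I$ runs over intervals. Our aims are:

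- to find the values of $D$ at which $dA$ is pathwise;
- to estimate and detect $A^s$ from observations at times $t_i=ih$, $h=T/n$.

## 3. Limit theorem for a threshold estimator of the singular drift

We first recall some facts about densities, essentially due to Rogers and Taylor [20].

**Lemma 3.1.**

(i) *For $V$-a.e. $t$, the value of (3) is unchanged if only the intervals $[t-r,t]$, or only the intervals $[t,t+r]$, are used. For a Borel set $E$, the restriction of $V$ to $E$ has upper density $D_t$ at $V$-a.e. $t\in E$.*

(ii) *For $\lambda>0$ and every Borel set $E$,*
$$V(E\cap\{D\le\lambda\})\le\lambda\mathcal H^\phi(E),\qquad\mathcal H^\phi(\{D>\lambda\})\le5V_T/\lambda.$$

Thus $\int1_{\{D=\infty\}}dA$ is the largest part of $A$ carried by an $\mathcal H^\phi$-null set. It includes every part carried by a set of Hausdorff dimension less than $1/\alpha$.

In [9], the jump component is estimated by summing the increments which exceed a threshold. We sum instead the increments which *follow* an exceedance. The selection is then predictable, so $Y$ contributes little whenever the selected times have small Lebesgue measure. This allows the threshold to be set by the law of the iterated logarithm, below Lévy's modulus of continuity.

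For $k\ge3$, let $r_k=\exp(-k/\log k)$ and $\varepsilon_k=\phi(r_k)/\ell(r_k)$. Note that $r_{k+1}/r_k\to1$ and $\ell(r_k)/\log k\to2$. Define
$$X^{(k)}_t=X_t-\sum_{s\le t}\Delta X_s1_{\{|\Delta X_s|>\varepsilon_k\}},\qquad R_k(t)=\frac{\operatorname{osc}(X^{(k)};[t-r_k,t])}{\phi(r_k)},$$
and put $\Lambda_t=\limsup_kR_k(t)$.

**Proposition 3.2.** *Under A1, the following hold a.s.*

(a) *If $\alpha=2$, then $\Lambda_t\le|\sigma_t|$ for Lebesgue-a.e. $t$, and $\Lambda_t\ge D_t-|\sigma_t|$ for $V$-a.e. $t$.*

(b) *If $\alpha<2$, then $\Lambda_t<\infty$ for Lebesgue-a.e. $t$, and $\Lambda_t=\infty$ for $V$-a.e. $t$ with $D_t=\infty$.*

Put $F=\{\Lambda>|\sigma|\}$ if $\alpha=2$, and $F=\{\Lambda=\infty\}$ if $\alpha<2$. With $\chi(x)=(x-1)^+\wedge1$, define the threshold estimator
$$\hat A^{m,n,\eta}_t=\int_0^tH^{m,n,\eta}_{s-}\,dX_s,\qquad H^{m,n,\eta}_t=\chi\Big(\frac{\max_{2^m\le k\le2^n}R_k(t)-|\sigma_t|}{\eta}\Big).$$
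It is a Borel function of the path of $X$.

**Theorem 3.3.** *Assume A1. Let $\eta_j=1/j$ if $\alpha=2$, and $\eta_j=j$ if $\alpha<2$. Then, a.s. and uniformly on $[0,T]$,*
$$\lim_{j\to\infty}\lim_{m\to\infty}\lim_{n\to\infty}\hat A^{m,n,\eta_j}_t=\int_0^t1_F\,dA,$$
*the inner limits existing for all large $j$.*

This leads to our main result.

**Theorem 3.4.**

(a) *The process $\int_0^t1_{\{D_s>2|\sigma_s|\}}\,dA_s$ is pathwise on $\mathcal S_2$.*

(b) *For every $\alpha\in\,]1,2]$, the process $\int_0^t1_{\{D_s=\infty\}}\,dA_s$ is pathwise on $\mathcal S_\alpha$.*

For continuous processes, no assumption is needed.

**Corollary 3.5.** *Let $\alpha=2$. For a continuous semimartingale $X$ with finite variation part $A$, define $D^*$ by (3), with $\phi(|I|)$ replaced by $\phi(\int_Id\langle X\rangle)$, where $\phi(0)=0$ and $0/0=0$. Then $\int1_{\{D^*>2\}}dA$ is pathwise on the class of all continuous semimartingales.*

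*In particular, if a standard Brownian motion is a semimartingale in a larger filtration, with finite variation part $A$, then a.s.*
$$\int_E|dA|\le2\,\mathcal H^\phi(E)\qquad\text{for all Borel sets }E.\tag{4}$$

## 4. Drifts which cannot be detected

### 4.1. Optimality of the gauge and of the constant

Let $L$ be the Lévy process without positive jumps such that
$$\mathbb E\,e^{\lambda L_t}=e^{t\psi(\lambda)},\qquad\psi(\lambda)=\lambda(1+\lambda)^{\alpha-1}.$$
For $\alpha=2$, it is a Brownian motion with variance 2 and drift 1. For $\alpha<2$, it has mean $t$ and no Gaussian part, and jumps of size $-y$ have Lévy density
$$\pi(y)=c_0(\alpha+y)y^{-1-\alpha}e^{-y},\qquad c_0=\frac{\alpha-1}{\Gamma(2-\alpha)},$$
as one sees by computing $\psi''$. In its own filtration, $L$ belongs to $\mathcal S_\alpha$ and has no singular drift. Put
$$\underline L_t=\inf_{s\ge t}L_s,\qquad Z_t=L_t-\underline L_t,\qquad K_t=\underline L_t-\underline L_0,$$
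and let $\mathcal G$ be the augmented filtration of $(L,\underline L)$. The process $K$ is continuous and nondecreasing, with $\mathbb EK_t=t$.

**Theorem 4.1.** *Let $\alpha\in\,]1,2]$. The process*
$$L_t-\alpha K_t+\Gamma(\alpha)\int_0^tZ_s^{2-\alpha}\,ds\tag{5}$$
*is a $\mathcal G$-martingale. In the filtration $\mathcal G$, the process $L$ belongs to $\mathcal S_\alpha$, with $A^s=\alpha K$ and $A-A^s$ Lipschitz. The process $K$ is Hölder continuous, and the support of $dK$ has box dimension at most $1/\alpha$. The density $D$ equals a constant in $]0,\infty[$, $dK$-a.e. For $\alpha=2$, this constant is $2\sigma$.*

Two models of $\mathcal S_\alpha$ therefore have the same paths and different singular drifts. Consequently, $D>2|\sigma|$ cannot be replaced by $D\ge2|\sigma|$ in Theorem 3.4(a). Since $dK$ is carried by $\{D>0\}$, which has $\sigma$-finite $\mathcal H^\phi$-measure, Theorems 3.4(b) and 4.1 also give the following criterion.

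**Corollary 4.2.** *Let $g$ be a gauge such that $g(r)/\phi(r)\to\lambda\in[0,\infty]$ as $r\to0$. Consider the models of $\mathcal S_\alpha$ in which $A^s$ is a.s. carried by an $\mathcal H^g$-null set. Then $A^s$ is pathwise on this class if and only if $\lambda>0$.*

**Remark.** For $\alpha=2$, formula (5) is known: it is the stationary form of Pitman's theorem, and the proof by reversibility comes from [13, 18]. What is new in this case is that no enlargement can produce a larger density. Bertoin [5] extended Pitman's theorem to one-sided Lévy processes as a path transformation. We need the characteristics in $\mathcal G$, so we compute them directly.

**Remark.** The obstruction is not special to $L$. Consider a pure-jump Lévy process in $\mathcal S_\alpha$ whose Lévy density is at least $c|x|^{-1-\alpha}$ on one side of 0, near 0. It is the sum of a copy of $\pm L_{c't}$, with its large jumps removed, and an independent Lévy process. It therefore hides a drift of the same kind. For $\alpha=2$, the same applies to a Lévy process with a Gaussian part.

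### 4.2. Natural filtrations and deterministic drifts

One might suspect that Theorem 4.1 only reflects information unavailable to the observer. The next result shows that this is not so.

**Theorem 4.3.** *Let $\alpha=2$ and $\eta>0$.*

(a) *There is a family of continuous models $X^\theta\in\mathcal S_2$, each in its own natural filtration, with $\sigma=\sqrt2$ and $A^s=2K$, such that some mixture of their laws is within $\eta$ of the law of $L$ in total variation.*

(b) *There is a random continuous nondecreasing function $A$, independent of $W$, with $A_T=T$ and carried by a set of $\mathcal H^\phi$-measure at most $3T$, such that the laws of $W+A$ and $(W_t+t)$ are within $\eta$ in total variation.*

A Borel map which vanishes a.s. under the reference law vanishes with probability at least $1-\eta$ under these mixtures. Hence the constant 2 is optimal even for natural filtrations. The gauge $\phi$ is optimal even for deterministic drifts, although each such drift, if known, can be detected with certainty.

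## 5. Statistical tests

### 5.1. Estimating the singular drift from discrete observations

Choose a multiple $\delta$ of $h$ such that $\delta\to0$ and $\log\delta/\log h\to0$. Divide $]0,T]$ into blocks $B_j=\,]j\delta,(j+1)\delta]\cap[0,T]$, and define
$$\Theta_j=\max_{t_i\in B_j}|X_{t_i}-X_{j\delta}|,\qquad u_j=\delta\log^2(1/\delta)\Big(1+\sum_{l<j}\Theta_l\Big).$$
For $t_i\in B_j$, put $\xi_i=1$ if $|X_{t_l}-X_{j\delta}|>u_j$ for some $t_l\in B_j$ with $l<i$, and $\xi_i=0$ otherwise. The estimator is
$$\hat A^h_t=\sum_{t_i\le t}\xi_i\,(X_{t_i}-X_{t_{i-1}}).$$
It requires no knowledge of $\alpha$, $\sigma$ or $\nu$. The following assumption prevents the drift from looking like jumps at the sampling scale.

**Assumption A2.** The paths of $V$ are Hölder continuous of some, possibly random, order.

Let
$$G=\Big\{t:\limsup_{r\to0}\frac{\log V([t-r,t+r])}{\log r}<\frac1\alpha\Big\}.$$
This set is Lebesgue-null. It carries $A^s$ whenever $A^s$ is carried by a set of packing dimension less than $1/\alpha$.

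**Theorem 5.1.** *Under A1 and A2, $\sup_t|\hat A^h_t-A^s_t|\to0$ in probability on the event that $A^s$ is carried by $G$.*

### 5.2. Test for the presence of a singular drift

Let $\Omega_0$ be the event that $A$ has a square-integrable density, and let $\Omega_1=\{V(G)>0\}$. Define
$$U_h=\log^{1/4}(1/\delta)\,\max_i|\hat A^h_{t_i}|.$$

**Theorem 5.2.** *Under A1 and A2, $U_h\to0$ in probability on $\Omega_0$, and $U_h\to\infty$ in probability on $\Omega_1$.*

Both error probabilities of the test which rejects when $U_h>1$ therefore tend to zero. The two models of Theorem 4.1 satisfy A1 and A2 and produce the same observations. Thus no estimator or test remains consistent once all drifts of dimension $1/\alpha$ are admitted.

**Example 5.1 (Cantor drift).** Let $A$ be the distribution function of the uniform measure on an unknown self-similar Cantor set of dimension $d$. It is estimated consistently for $d<1/2$ when there is a Brownian component, for $d<1/\alpha$ under tempered stable noise of index $\alpha>1$, and for every $d<1$ under normal inverse Gaussian or variance gamma noise.

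**Example 5.2 (Local time).** Let $X=W+c\,l$, where $l$ is the local time at zero of any Brownian motion of the filtration. The law of the iterated logarithm gives $D=|c|$, $V$-a.e. If $|c|>2$, then Theorem 3.4 recovers $c\,l$ from the continuous record, whatever the dependence between $l$ and $W$.

**Remark.** The results of this section are sharp in the dimension only, and we make no claim about rates or finite samples. Our impossibility results concern classes of drifts: a particular drift beyond the boundary may be visible for reasons specific to its model.

## Appendix: Technical results and proofs

Put $\tau(v)=\inf\{t\ge0:V_t\ge v\}\wedge T$. For fixed $v$, this is a stopping time. The map $\tau$ sends Lebesgue measure on $]0,V_T]$ to $V$, and $v\mapsto A_{\tau(v)}$ is Lipschitz with derivative $\pm1$ a.e. on that interval. Lebesgue's differentiation theorem therefore gives
$$|A_{\tau(v)}-A_{\tau(v-w)}|/w\to1\quad\text{as }w\downarrow0,\quad\text{for a.e. }v\in\,]0,V_T].\tag{6}$$
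It also gives $V(I\setminus E)=o(V(I))$ as the interval $I\ni t$ shrinks, for $V$-a.e. $t\in E$.

**Proof of Lemma 3.1.** The last observation proves the second claim of (i). For the first, let $E$ be the closed set of $t$ such that $V([t-r,t])\le\lambda\phi(r)$ for all $r\le r_0$. If a short closed interval $I$ meets $E$, then using the point $\max(I\cap E)$ gives $V(I\cap E)\le\lambda\phi(|I|)$. Hence $D\le\lambda$, $V$-a.e. on $E$. Let $\lambda$ and $r_0$ run over the rationals. The right-hand version is symmetric.

For (ii), fix $\lambda'>\lambda$ and consider the points of $E$ such that $V(I)\le\lambda'\phi(|I|)$ for all intervals $I$ containing them with $|I|\le r_0$. Summing over a fine cover of $E$ bounds their $V$-measure by $\lambda'\mathcal H^\phi(E)$. Let $r_0\downarrow0$ and $\lambda'\downarrow\lambda$. Finally, $\{D>\lambda\}$ is covered by arbitrarily short intervals with $V(I)>\lambda\phi(|I|)$. Choose a disjoint subfamily whose fivefold dilations still cover it, and use $\phi(5r)\le5\phi(r)$. ∎

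In proving Proposition 3.2 and Theorems 3.3, 5.1 and 5.2, we may assume by localization that $\sigma$ and the process in A1 are bounded. We denote by $c$ constants depending on these bounds and on $p$, $\alpha$, $T$. Integrating the tail bound gives
$$\int_{|x|\le\varepsilon}x^2\nu_t(dx)\le c\varepsilon^{2-p},\qquad\int_{\varepsilon<|x|\le1}|x|\,\nu_t(dx)\le c\varepsilon^{1-p}.\tag{7}$$
Write $Y^{(k)}=X^{(k)}-A$. For a bounded stopping time $\tau$, let $\mathcal E_k(\tau,\eta)$ be the event
$$\operatorname{osc}(Y^{(k)};[\tau,\tau+r_k])>\Big(\sup_{[\tau,\tau+r_k]}|\sigma|+\eta\Big)\phi(r_k).$$
Call $\eta>0$ *admissible* if $\alpha=2$, or if $\alpha<2$ and $\eta$ exceeds a sufficiently large constant.

**Lemma A.1.**

(a) *For admissible $\eta$, there exists $\kappa>0$ such that $P(\mathcal E_k(\tau,\eta))\le k^{-1-2\kappa}$ for large $k$, uniformly in $\tau$.*

(b) *If $H$ is predictable and $|H|\le1$, then, for $q,y>0$,*
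$$P\Big(\sup_t\Big|\int_0^tH\,dY\Big|>y,\ \operatorname{Leb}\{H\ne0\}\le q\Big)\le cq(1+y^{-2}).$$

(c) *For $r\le1$, $\ \mathbb E\operatorname{osc}(Y-J;[\tau,\tau+r])\le cr^{1/\alpha}$.*

**Proof.** (a) Write $r,\varepsilon,\ell,\phi$ for $r_k,\varepsilon_k,\ell(r_k),\phi(r_k)$. The process $Y^{(k)}-x_0$ is the sum of $\int\sigma\,dW$, the compensated sum $M^\varepsilon$ of the jumps of size at most $\varepsilon$, and a compensator. By (7), the last term oscillates by at most $cr\varepsilon^{1-p}$. The exponential supermartingales of $\pm QM^\varepsilon/\varepsilon$ give, for $Q,y>0$,
$$P(\operatorname{osc}(M^\varepsilon;[\tau,\tau+r])>2y\phi)\le2\exp(-Qy\ell+cQ^2e^Qr\varepsilon^{-p}).\tag{8}$$

If $\alpha<2$, then $r\varepsilon^{-p}=\ell$ and $r\varepsilon^{1-p}=\phi$. It suffices to take $Q=1$ and $y$ large.

If $\alpha=2$, then $r\varepsilon^{-p}\to0$ and the compensator contributes $o(\phi)$. With $y=\eta/8$ and $Q=16/\eta$, the bound (8) is $O(k^{-3})$. It remains to treat $\int_\tau^{\tau+\cdot}\sigma\,dW$. Let $B$ be its Dambis–Dubins–Schwarz Brownian motion. If $|\sigma|\le\gamma$ on $[\tau,\tau+r]$, then its oscillation is at most $\operatorname{osc}(B;[0,\gamma^2r])$. Since $\mathbb E\operatorname{osc}(B;[0,1])<2$, Gaussian concentration yields
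$$P\big(\operatorname{osc}(B;[0,\gamma^2r])>(\gamma+\tfrac\eta4)\phi\big)\le\exp\Big(-\tfrac12\big((1+\tfrac\eta{4\gamma})\sqrt\ell-2\big)^2\Big)=k^{-(1+\eta/(4\gamma))^2+o(1)}.$$
Round $\sup_{[\tau,\tau+r]}|\sigma|$ up to a positive multiple $\gamma$ of $\eta/4$. There are finitely many possible values, and a union bound concludes.

(b) Set $H$ to zero once $\int_0^t1_{\{H\ne0\}}ds$ exceeds $q$. This changes nothing on the event considered. The integral against $J$ is then nonzero with probability at most $cq$. The remaining integral is a martingale with second moment at most $cq$, so Doob's inequality applies.

(c) For $\alpha=2$, use Doob's inequality. For $\alpha<2$, split the jumps at $\varepsilon=r^{1/\alpha}$. By (7), the two parts contribute at most $c(r\varepsilon^{2-\alpha})^{1/2}$ and $cr\varepsilon^{1-\alpha}$. Both equal $cr^{1/\alpha}$. ∎

**Proof of Proposition 3.2.** Let $\eta/3$ be admissible and put $F_k=\{t\le T:R_k(t)>|\sigma_t|+\eta\}$. If $t\in F_k$ and $t\ge r_k$, then one of the following holds:

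- $V([t-r_k,t])>\eta\phi(r_k)/3$;
- $\sup_{[t-r_k,t]}|\sigma|>|\sigma_t|+\eta/3$;
- $\mathcal E_k(t-r_k,\eta/3)$ occurs.

The first set of times has measure at most $3V_Tr_k/(\eta\phi(r_k))$. The second has measure $O(r_k)$ on each path, since $\sigma$ is cadlag. The third has expected measure at most $Tk^{-1-2\kappa}$. Hence $\sum_kk^\kappa\operatorname{Leb}(F_k)<\infty$ a.s., and so
$$\operatorname{Leb}\Big(\bigcup_{k\ge2^m}F_k\Big)\le2^{-\kappa m}\qquad\text{for all large }m,\text{ a.s.}\tag{9}$$
In particular, $\Lambda\le|\sigma|+\eta$ Lebesgue-a.e. This proves the first claims in (a) and (b).

For the second claims, fix $v,\lambda>0$ and an admissible $\eta$. The times $\tau_k=\tau(v-\lambda\phi(r_k))$ are stopping times. By Lemma A.1(a) and the Borel–Cantelli lemma, a.s. only finitely many of the events $\mathcal E_k(\tau_k,\eta)$ occur. By Fubini's theorem, a.s. this holds for a.e. $v$ and all rational $\lambda$ and admissible rational $\eta$.

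Take such a $v\le V_T$ which also satisfies (6), and put $t=\tau(v)$. Discarding a null set of $v$, we may suppose that $\sigma$ is continuous at $t$ and that Lemma 3.1(i) applies at $t$. Let $\lambda<D_t$. Since $\phi(r_{k+1})/\phi(r_k)\to1$, there are infinitely many $k$ with $V([t-r_k,t])>\lambda\phi(r_k)$. For these $k$,
$$[\tau_k,t]\subset[t-r_k,t]\cap[\tau_k,\tau_k+r_k].$$
Consequently,
$$R_k(t)\ge\frac{|A_t-A_{\tau_k}|-\operatorname{osc}(Y^{(k)};[\tau_k,\tau_k+r_k])}{\phi(r_k)}\ge\lambda-|\sigma_t|-\eta-o(1).$$
Let $\lambda\uparrow D_t$ and, if $\alpha=2$, let $\eta\downarrow0$. ∎

**Proof of Theorem 3.3.** Let $\eta/3$ be admissible. As $n\to\infty$, the predictable processes $H^{m,n,\eta}_-$ increase to a limit $H^m$. Up to countable sets of times,
$$\{H^m\ne0\}\subset\bigcup_{k\ge2^m}F_k,\qquad\{H^m\ne H_-^{m,n,\eta}\}\subset\bigcup_{k\ge2^n}F_k.$$
Apply Lemma A.1(b) with $q=2^{-\kappa n}$ and $y=1/n$. By (9) and the Borel–Cantelli lemma, $\int H_-^{m,n,\eta}dY\to\int H^mdY$ uniformly, a.s. In the same way, $\int H^mdY\to0$ uniformly, a.s.

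For the integrals against $A$, use dominated convergence and the fact that $V$ has no atoms. We obtain
$$\lim_m\lim_n\hat A^{m,n,\eta}_t=\int_0^t\chi\big((\Lambda_s-|\sigma_s|)/\eta\big)\,dA_s.$$
Along $\eta_j$, the integrand tends to $1_F$. ∎

**Proof of Theorem 3.4.** By Theorem 3.3, $A'=\int1_F\,dA$ is pathwise. Let $D'$ be the upper density of its variation. It is jointly Borel in the path and in time, since only intervals with rational endpoints are needed in (3). By Lemma 3.1(i), $D'=D$ holds $V$-a.e. on $F$.

If $\alpha=2$, then Proposition 3.2(a) gives $\{D>2|\sigma|\}\subset F$ up to a $V$-null set. Hence
$$\int1_{\{D>2|\sigma|\}}\,dA=\int1_{\{D'>2|\sigma|\}}\,dA',$$
and the right-hand side is a Borel function of $(A',|\sigma|)$. For every $\alpha$, the same argument applies to $\{D=\infty\}$. ∎

**Proof of Corollary 3.5.** Let $O$ be the union of the open intervals on which $\langle X\rangle$ is constant. The martingale part is constant there too. Thus the adapted process $A^0=\int1_O\,dA$ is a sum of increments of $X$, and is pathwise. Moreover, $D^*=\infty$ holds $V$-a.e. on $O$.

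Time-change $X-A^0$ by the inverse of $\langle X\rangle$. The result is a continuous model (1), with $\sigma_u=1_{\{u<\langle X\rangle_T\}}$, whose path is a Borel function of $X$. At all but countably many $t\notin O$, the function $\langle X\rangle$ increases on both sides of $t$. Also, $V(I\cap O)=o(V(I))$ at $V$-a.e. such $t$. The density of the new drift at $\langle X\rangle_t$ is therefore $D^*_t$. Apply Theorem 3.4(a) on all integer horizons, and undo the time change.

For a Brownian motion, the resulting Borel map vanishes a.s., as we see by using the natural filtration. Hence $D\le2$ holds $V$-a.e. in every larger filtration, and Lemma 3.1(ii) gives (4). ∎

**Proof of Theorem 4.1.** We use the following facts about $L$.

- The Pollaczek–Khinchine formula [6, Chapter VII] gives $\mathbb Ee^{-\lambda Z_t}=\lambda/\psi(\lambda)$. Thus $Z_t$ has density $f(z)=z^{\alpha-2}e^{-z}1_{\{z>0\}}/\Gamma(\alpha-1)$.
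- The upward passage times of $L$ form a subordinator $(\zeta_v)$ with Laplace exponent $\psi^{-1}$ [6, Theorem VII.1]. This exponent is regularly varying at infinity with index $1/\alpha$.
- Hence $\liminf_{v\to0}\zeta_v/(v^\alpha(\log\log(1/v))^{1-\alpha})$ is a.s. a constant in $]0,\infty[$ [6, Theorem III.11], and the range of $\zeta$ in a bounded interval has box dimension $1/\alpha$ [7, Chapter 5].

Inverting the law of the iterated logarithm, we get
$$\limsup_{r\to0}\frac{\sup_{[0,r]}L}{\phi(r)}=c_\alpha\in\,]0,\infty[\quad\text{a.s.},\tag{10}$$
with $c_2=\sqrt2$ by Khinchine's law.

*Step 1: time reversal.* Extend $L$ to negative times, so that $Z$ is stationary. The process $\check L_u=L_T-L_{(T-u)-}$ is a copy of $L$, independent of $Z_T$. By the definition of $\underline L$,
$$\check K_u:=K_T-K_{T-u}=\Big(\sup_{[0,u]}\check L-Z_T\Big)^+,\qquad\check Z_u:=Z_{(T-u)-}=Z_T-\check L_u+\check K_u.\tag{11}$$
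Let $\check\zeta_v=\inf\{u:\check K_u>v\}$. By the strong Markov property, $\check K_{\check\zeta_v+\cdot}-v$ is distributed as the running supremum of $L$. This gives the bound on the box dimension. By (10) and Fubini's theorem, it also shows that the left upper density of $dK$ equals $c_\alpha$, $dK$-a.e.

The exponential martingale gives $P(\sup_{[0,r]}L>xr^{1/\alpha})\le ce^{-x}$ for $r\le1$. By (11), stationarity and Kolmogorov's criterion, $K$ is Hölder continuous. In view of Lemma 3.1(i), it remains to identify the characteristics in $\mathcal G$. We will then have $D=\alpha c_\alpha$, $dK$-a.e.

*Step 2: the case $\alpha=2$.* By (11), $\check Z$ is a stationary reflected Brownian motion with variance 2, drift $-1$ and regulator
$$\check K_u=\lim_{\varepsilon\to0}\varepsilon^{-1}\int_0^u1_{\{\check Z_s<\varepsilon\}}\,ds.$$
This diffusion is reversible. So $Z$ is a reflected Brownian motion of the same kind, and the occupation formula shows that its regulator is $K$. Thus $Z_t=Z_0+\sqrt2W_t-t+K_t$, where $W$ is a Brownian motion in the filtration of $Z$. Since $L=Z-Z_0+K$, that filtration is $\mathcal G$, and
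$$L_t=\sqrt2W_t-t+2K_t.$$
In particular, $D=2\sqrt2=2\sigma$. From now on, let $\alpha<2$.

*Step 3: the jump compensator.* Let $\Xi=\Psi(L|_{[0,s]},\underline L_s)$ be bounded and nonnegative. Such variables generate the raw $\sigma$-field at time $s$. For $u>s$, we have $\Xi=\Xi_u(L_{u-}-\underline L_u)$, where
$$\Xi_u(z)=\Psi\Big(L|_{[0,s]},\ \inf_{[s,u[}L\wedge(L_{u-}-z)\Big)$$
is predictable for the filtration of $L$. At a jump of size $-y$, we have $L_{u-}-\underline L_u=y+Z_u$, and $Z_u$ has density $f$ independently of the past. For Borel $g\ge0$ with $g(0)=0$, the compensation formula gives
$$\begin{aligned}\mathbb E\Big[\Xi\sum_{s<u\le t}g(-\Delta L_u)\Big]&=\mathbb E\int_s^t\!\!\iint\Xi_u(z)f(z-y)g(y)\pi(y)\,dz\,dy\,du\\&=\mathbb E\Big[\Xi\int_s^t\!\!\int g(y)\pi_{Z_u}(y)\,dy\,du\Big],\end{aligned}$$
where $\pi_0=0$ and, for $z>0$,
$$\pi_z(y)=\pi(y)\frac{f(z-y)}{f(z)}=c_0(\alpha+y)y^{-1-\alpha}(1-y/z)^{\alpha-2}1_{\{y<z\}}.$$
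So, in $\mathcal G$, jumps of size $-y$ have intensity $\pi_{Z_{t-}}(y)$. Splitting the integral at $z/2$ gives $\int_\varepsilon^\infty\pi_z\le c(1+z)\varepsilon^{-\alpha}$, which is the bound in A1.

*Step 4: the drift.* Let $L^\varepsilon_t$ be $t$ plus the sum of the jumps of absolute size greater than $\varepsilon$, compensated in the filtration of $L$. Let $N^\varepsilon$ be the same sum of jumps compensated in $\mathcal G$. Since $\int y^2\pi(y)\,dy<\infty$, we have $L^\varepsilon\to L$ and $N^\varepsilon\to N$, uniformly on $[0,T]$ in $L^2$, where $N$ is a purely discontinuous $\mathcal G$-martingale. Moreover,
$$L^\varepsilon_t-N^\varepsilon_t=\int_0^tb_\varepsilon(Z_s)\,ds,\qquad b_\varepsilon(z)=1+\int_\varepsilon^\infty y\,(\pi(y)-\pi_z(y))\,dy.$$
As $\varepsilon\to0$, integration by parts gives
$$1+\int_\varepsilon^\infty y\pi(y)\,dy=\frac{c_0\alpha}{\alpha-1}\varepsilon^{1-\alpha}+o(1).$$
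Using $y^{-\alpha}(1-y/z)^{\alpha-2}=y^{-2}(1/y-1/z)^{\alpha-2}$ and a beta integral, we also get
$$\int_\varepsilon^\infty y\pi_z(y)\,dy=\frac{c_0\alpha}{\alpha-1}\Big(\frac1\varepsilon-\frac1z\Big)^{\alpha-1}+\Gamma(\alpha)z^{2-\alpha}+o(1).$$
Hence $b_\varepsilon(z)\to b(z):=-\Gamma(\alpha)z^{2-\alpha}$, locally uniformly on $]0,\infty[$. We have $b_\varepsilon\ge b$. Indeed, $b_\varepsilon(z)\ge1$ for $z\le\varepsilon$, while for $z>\varepsilon$,
$$b_\varepsilon(z)-b(z)=\int_0^\varepsilon y\,(\pi_z(y)-\pi(y))\,dy\ge0$$
because $f$ decreases. It follows that
$$S_t:=L_t-N_t-\int_0^tb(Z_s)\,ds=\lim_{\varepsilon\to0}\int_0^t(b_\varepsilon-b)(Z_s)\,ds\tag{12}$$
is continuous and nondecreasing. It is constant on intervals where $Z$ is bounded away from zero. Its mean is $t-t\,\mathbb Eb(Z_0)=\alpha t$.

*Step 5: $S=\alpha K$.* By stationarity, (12) defines $S$ on the whole line. Put $\check S_u=S_T-S_{T-u}$. The process $\check Z$ is locally bounded away from zero inside each interval of constancy of $\check K$. Indeed, by quasi-left-continuity, the first time after a given rational at which it approaches zero is a zero of $\check Z$, and $\check K$ increases immediately afterwards. Hence $\check S$ is constant on these intervals, and $v\mapsto\check S_{\check\zeta_v}$ is continuous and vanishes at 0.

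By (12) and the strong Markov property, this nondecreasing process has stationary independent increments. It is therefore deterministic and linear. Thus $S$ is a constant multiple of $K$, and comparing means gives $S=\alpha K$. This proves (5).

Finally, $A-\alpha K$ is the integral of $b(Z)+\int_1^\infty y\pi_Z(y)\,dy$, which is locally bounded. ∎

**Proof of Theorem 4.3.** We use the standard second moment bound [14]. If $\beta$ is a random step function independent of $W$, $\beta'$ is an independent copy and $b$ is deterministic, then the squared total variation distance between the laws of $W+\int\beta$ and $W+\int b$ is at most
$$\mathbb E\exp\Big(\int(\beta-b)(\beta'-b)\,dt\Big)-1.\tag{13}$$

(a) We write the information in $\mathcal G$ into the path with a key $\theta$, in the spirit of covert communication [4]. Work on $[0,\infty[$. Consider the pairs $(q,e)$, where $q\ge0$ is rational and $e\in\{-1,1\}$ indicates whether $L_q>y$, or whether $Z_q>y$, for a rational $y$. List them as $(q_n,e_n)$, each appearing infinitely often.

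Divide $]q_n,q_n+1/n]$ into cells of length $\rho_n$. Choose $\rho_n$ decreasing so fast that
$$\sum_n(n\rho_ne^{n^2})^{1/2}\le\eta,\qquad\sum_{m<n}m\rho_m^{-1/2}\rho_n+\sum_{m>n}m\rho_m^{1/2}\le\rho_n^{1/2}.\tag{14}$$
A key $\theta=(s_n,C_n)_{n\ge1}$ consists of a sign and a cell for each $n$. Put
$$X^\theta_t=L_t+\sum_ne_ns_n\,n\rho_n^{-1/2}\operatorname{Leb}(C_n\cap[0,t]).$$
The added term is $\mathcal G$-adapted and absolutely continuous. So $X^\theta$ has singular drift $2K$ in $\mathcal G$.

Fix $\theta$. By the Borel–Cantelli lemma, the increment of $L$ over $C_n$ is a.s. eventually at most $n\rho_n^{1/2}/2$ in absolute value. By (14), the increment of $X^\theta$ over $C_n$ then has sign $e_ns_n$ for large $n$. Thus $L_q$ and $Z_q$ are determined by $X^\theta$ up to time $q+$, and the augmented natural filtration of $X^\theta$ is $\mathcal G$.

Now choose the $s_n$ and $C_n$ uniformly and independently. The pairs $(e_ns_n,C_n)$ are then independent of each other and of $L$. By (13), adding the $n$th term alone moves the law of $L$ by at most $(n\rho_ne^{n^2})^{1/2}$, since two independent cells coincide with probability $n\rho_n$. Adding an independent process cannot increase total variation distance, so the triangle inequality and (14) conclude.

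(b) We first show how to concentrate a constant drift $b>0$ on an interval $I$. For large $n$, choose an integer $s\ge0$ such that $\kappa:=b^2|I|2^s$ lies in $]\frac14\log n,\frac12\log n]$. Construct $\beta$ as follows, all choices being uniform and independent.

1. Divide $I$ into $2^n$ groups of length $\lambda=2^{-n}|I|$.
2. In each group, choose $k\in\{n+1,\dots,2n\}$ and divide the group into pieces of length $2^{-k}|I|$.
3. Divide each piece into cells of length $\rho_k=4^{-k}2^{-s}|I|$ and choose one. Spread the mass $m_k=b2^{-k}|I|$ uniformly on it.

We have $m_k^2/\rho_k=\kappa$ and $\ell(\rho_k)=(2+o(1))\log n$. Hence $\phi(\rho_k)\le3m_k$ for large $n$.

Fix a group in which $\beta$ and $\beta'$ have indices $k\le k'$, and condition on $\beta$. The cells are dyadic, so each cell of $\beta'$ lies either inside or outside the support of $\beta$. Therefore, on this group,
$$\int(\beta-b)(\beta'-b)\,dt=xN-b^2\lambda,\qquad x=\frac{m_km_{k'}}{\rho_k}=\kappa2^{k-k'},$$
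where $N$ is a sum of independent Bernoulli variables with $x\,\mathbb EN=b^2\lambda$. For large $n$, the exponential moment is at most
$$\exp\big(b^2\lambda(e^x-1-x)/x\big)\le1+2b^2\lambda x\sqrt n.$$
The average of $2^{-|k-k'|}$ is at most $3/n$. Multiplying over the groups, we bound (13) by $\exp(3b^2|I|\log n/\sqrt n)-1$, which tends to zero.

Start from $\beta_0=1$ on $[0,T]$, and obtain $\beta_{j+1}$ by applying this construction to each cell of $\beta_j$. Take $n$ so large that the conditional law moves by at most $\eta2^{-j-1}$ in total, and that the new cells have length and mass at most $2^{-j}$. Later stages preserve the mass of each cell. So $\int\beta_j$ converges uniformly to a continuous nondecreasing function $A$ with $A_T=T$.

At each stage, the support of $dA$ is covered by closed cells $C$ with $\sum\phi(|C|)\le3T$. Lower semicontinuity of total variation distance under weak convergence completes the proof. ∎

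**Proof of Theorems 5.1 and 5.2.** The process $H^h=\sum_i\xi_i1_{]t_{i-1},t_i]}$ is predictable, and $\hat A^h=\int H^hdX$ at the observation times.

*Step 1: few times are selected.* Put $Q_j=1+\sum_{l<j}\Theta_l$. If $H^h$ does not vanish on $B_j$, then $Q_{j+1}\ge Q_j(1+\delta\log^2(1/\delta))$. Since the path is bounded, $\max_jQ_j\le\delta^{-2}$ for small $h$. Counting the blocks gives, on each path and for small $h$,
$$\operatorname{Leb}\{H^h\ne0\}\le3/\log(1/\delta).\tag{15}$$
By Lemma A.1(b),
$$\log^{1/4}(1/\delta)\,\sup_t\Big|\int_0^tH^h\,dY\Big|\to0\quad\text{in probability}.\tag{16}$$
On $\Omega_0$, the Cauchy–Schwarz inequality and (15) give $\int H^hdV=O(\log^{-1/2}(1/\delta))$. Hence $U_h\to0$ in probability there.

*Step 2: almost all of $G$ is selected.* We show that
$$\int_G(1-H^h)\,dV\to0\quad\text{in probability}.\tag{17}$$
Put $w=\delta^{1/\alpha}\log^3(1/\delta)$. Since $A$ and $J$ have finite variation, Lemma A.1(c) gives $\max_jQ_j=O_P(\delta^{1/\alpha-1})$. Together with A2 and $\log\delta/\log h\to0$, this shows that, with probability tending to one,
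$$\max_ju_j<w/8,\qquad\max_iV([t_{i-1},t_i])\le w/16.\tag{18}$$

For $v\le V_T$ with $t=\tau(v)\in G$, put $s=\tau(v-w)$. We claim that, outside a set of such $v$ whose Lebesgue measure tends to zero in probability:

1. $s$ and $t$ lie in the same block;
2. $|A_t-A_s|\ge w/2$;
3. $\operatorname{osc}(Y;[s,s+\delta])\le w/8$.

Property 2 follows from (6). For each fixed $v$, property 3 fails with probability at most $c\delta+c\delta^{1/\alpha}/w$, by Lemma A.1(c), so Fubini's theorem applies. For property 1, write $G$ as the increasing union of the sets
$$G_N=\{t:V([t-r,t+r])\ge r^{1/\alpha-1/N}\text{ for all }r\le1/N\}.$$
For small $\delta$, the set $G_N$ meets at most $3V_T\delta^{1/N-1/\alpha}$ blocks. In each block, property 1 fails on a set of $v$ of measure at most $w$. The exceptional set thus has measure at most $V(G\setminus G_N)+3V_T\delta^{1/N}\log^3(1/\delta)$. Let $h\to0$ and then $N\to\infty$.

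Suppose that (18) and these three properties hold, with $t\in B_j$. Let $t'$ be the first observation time not before $s$, and $t''$ the last one strictly before $t$. Then $t'<t''$, both lie in $B_j$, and
$$|X_{t''}-X_{t'}|\ge w/2-w/8-w/8>2u_j.$$
One of $X_{t'}$ and $X_{t''}$ is therefore more than $u_j$ away from $X_{j\delta}$, and so $H^h_t=1$. This proves (17).

*Step 3: conclusion.* If $A^s$ is carried by $G$, then (17) gives $\int H^hdA^s\to A^s$ uniformly in probability. By (15), $\int H^hd(A-A^s)\to0$ uniformly. With (16) and the continuity of $A^s$, this proves Theorem 5.1.

For the power of the test, extract from any sequence $h\to0$ a subsequence along which (16) and (17) hold a.s. Fix such an outcome in $\Omega_1$, and suppose that $\max_i|\hat A^h_{t_i}|\to0$ along a further subsequence. Let $H$ be a weak limit point of $H^h$ in $L^2(V)$ along it. Then $\int_0^tH\,dA=0$ for every $t$, so $H=0$ holds $V$-a.e. But (17) gives $H=1$ on $G$, and $V(G)>0$. This contradiction shows that $\liminf\max_i|\hat A^h_{t_i}|>0$ along the first subsequence. Hence $U_h\to\infty$ in probability on $\Omega_1$. ∎

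## References

[1] Aït-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. *Ann. Statist.* **37** 2202–2244.

[2] Aït-Sahalia, Y. and Jacod, J. (2010). Is Brownian motion necessary to model high-frequency data? *Ann. Statist.* **38** 3093–3128.

[3] Aït-Sahalia, Y. and Jacod, J. (2018). Semimartingale: Itô or not? *Stochastic Process. Appl.* **128** 233–254.

[4] Bash, B.A., Goeckel, D. and Towsley, D. (2013). Limits of reliable communication with low probability of detection on AWGN channels. *IEEE J. Sel. Areas Commun.* **31** 1921–1930.

[5] Bertoin, J. (1992). An extension of Pitman's theorem for spectrally positive Lévy processes. *Ann. Probab.* **20** 1464–1483.

[6] Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[7] Bertoin, J. (1999). Subordinators: Examples and applications. *Lecture Notes in Math.* **1717** 1–91. Springer.

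[8] Christensen, K., Oomen, R. and Renò, R. (2022). The drift burst hypothesis. *J. Econometrics* **227** 461–497.

[9] Cont, R. and Mancini, C. (2011). Nonparametric tests for pathwise properties of semimartingales. *Bernoulli* **17** 781–813.

[10] Davis, B. and Monroe, I. (1984). Randomly started signals with white noise. *Ann. Probab.* **12** 922–925.

[11] Émery, M. and Perkins, E. (1982). La filtration de $B+L$. *Z. Wahrsch. Verw. Gebiete* **59** 383–390.

[12] Fontana, C. (2015). Weak and strong no-arbitrage conditions for continuous financial markets. *Int. J. Theor. Appl. Finance* **18** 1550005.

[13] Harrison, J.M. and Williams, R.J. (1990). On the quasireversibility of a multiclass Brownian service station. *Ann. Probab.* **18** 1249–1268.

[14] Ingster, Yu.I. and Suslina, I.A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer.

[15] Jeulin, T. (1980). *Semi-martingales et grossissement d'une filtration*. *Lecture Notes in Math.* **833**. Springer.

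[16] Karandikar, R.L. (1995). On pathwise stochastic integration. *Stochastic Process. Appl.* **57** 11–18.

[17] Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. *Scand. J. Stat.* **36** 270–296.

[18] O'Connell, N. and Yor, M. (2001). Brownian analogues of Burke's theorem. *Stochastic Process. Appl.* **96** 285–304.

[19] Pitman, J.W. (1975). One-dimensional Brownian motion and the three-dimensional Bessel process. *Adv. in Appl. Probab.* **7** 511–526.

[20] Rogers, C.A. and Taylor, S.J. (1961). Functions continuous and singular with respect to a Hausdorff measure. *Mathematika* **8** 1–31.

[21] Taylor, S.J. and Wendel, J.G. (1966). The exact Hausdorff measure of the zero set of a stable process. *Z. Wahrsch. Verw. Gebiete* **6** 170–180.
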